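# Depth of the pseudogap in a strongly attractive Fermi-Hubbard system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Photoemission experiments and Monte Carlo calculations indicate that attractive lattice fermions have depleted spectral weight near the chemical potential far above the superfluid transition. Neither method determines how much weight remains. Here we prove a bound on this weight at strong coupling, directly at real frequency, for every filling, momentum, temperature and system size. The weight decays exponentially with distance from the gap edges, and we bound the energy scale of the decay at all temperatures. Near the center of the gap it is at most $e^{-cU^2/t^2}$ for $t^2/|U|\lesssim T\lesssim t$ and at most $e^{-cU^2/(tT)}$ for $t\lesssim T\lesssim|U|$. In both ranges the gas is provably normal, and the depletion is parametrically stronger than thermal activation. The gap in the spectral function does not close at any temperature. The normal-state bounds also hold locally in a trap.

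---

The single-particle spectral function $A(k,\omega)$ gives the energies at which a fermion of momentum $k$ can be added to a system or removed from it. For an isolated lattice site with attraction $U<0$ it consists of two lines separated by $|U|$. Tunneling broadens the lines into bands. At positive temperature the added fermion can also exchange energy with the surrounding gas, which puts weight between the bands. A depletion that survives in the normal state is called a pseudogap.

Brown *et al.* measured the occupied spectral function of the two-dimensional attractive Hubbard model with a quantum gas microscope [1]. Comparing with determinant quantum Monte Carlo, they found evidence for a pseudogap at $|U|/t=6$ and $7.5$ and $T/t\approx0.5$. Later experiments observed nonlocal pairing in this model [2] and a pseudogap in the unitary gas [3]. Measured spectra have finite resolution, and Monte Carlo spectra require analytic continuation. A common substitute is the Green's function at imaginary time $1/(2T)$ [4], which is dominated by the band edges when the gap is deep.

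Three rigorous results are closest to ours. Grover proved that an unpaired fermion costs a finite energy in the ground state when $|U|>2(1+\sqrt2)zt$, where $z$ is the coordination number. He also proved spatial decay of the imaginary-time Green's function [5]. Ueltschi established the high-temperature phase of the repulsive model for $T\gg t^2/U$ [6]. Abanin *et al.* showed that a dressed number of doubly occupied sites is conserved for times nearly exponential in $|U|/t$ [7]. These arguments suggest a suppression exponential in $|U|/T$ or $|U|/t$. Perturbative estimates of doublon decay in Mott insulators give a larger exponent, of order $U^2/t^2$, because the energy must be divided among many superexchange quanta [8, 9]. We take this mechanism from those works.

Here we prove that this stronger suppression governs the equilibrium spectral function in the normal state, and we follow it through all temperatures. Up to a constant, the grand canonical Hubbard Hamiltonian is

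$$
H=-\sum_{\langle xy\rangle,\sigma}t_{xy}\,(c^\dagger_{x\sigma}c_{y\sigma}+c^\dagger_{y\sigma}c_{x\sigma})+\sum_x\big[a\,q_x+v_x(n_x-1)\big]. \tag{1}
$$

Here $a=|U|/2$, the operator $q_x=(n_{x\uparrow}-n_{x\downarrow})^2$ projects onto single occupancy, and $v_x=V_x-\mu-a$ contains the trap potential $V_x$. Frequencies are measured from the global chemical potential $\mu$, so the atomic lines lie at $v_x\pm a$. We write $\beta=1/T$ and $J_0=t^2/a$.

We begin with a uniform gas, $t_{xy}=t$ and $v_x=v$.

**Theorem 1.** *Consider a periodic square lattice at filling $0<\bar n<2$. There are constants $c,C>0$, depending only on $\bar n$, such that for every system size, every $T>0$, every $k$ and every $\delta$ with $Ct\le\delta\le a$,*

$$
\int_{|\omega-v|\le a-\delta}A(k,\omega)\,d\omega\le C e^{-c\delta/\epsilon_T},\qquad
\epsilon_T=\min\Big\{T,\ \max\Big\{J_0,\ \frac{tT}{T+a}\Big\}\Big\}. \tag{2}
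$$

The same bound holds for the occupied spectral function measured in photoemission. Equation (2) has the form of an Urbach tail [10], but the scale $\epsilon_T$ passes through four regimes.

| Temperature | Order of $\epsilon_T$ | Bound for $\delta=a/2$ |
|---|---|---|
| $T\lesssim t^2/\lvert U\rvert$ | $T$ | $\exp(-c\lvert U\rvert/T)$ |
| $t^2/\lvert U\rvert\lesssim T\lesssim t$ | $t^2/\lvert U\rvert$ | $\exp(-cU^2/t^2)$ |
| $t\lesssim T\lesssim\lvert U\rvert$ | $tT/\lvert U\rvert$ | $\exp(-cU^2/tT)$ |
| $T\gtrsim\lvert U\rvert$ | $t$ | $\exp(-c\lvert U\rvert/t)$ |

The first and last rows have the size expected from Refs. [5] and [7]. The two middle rows cover the pseudogap regime and are, to our knowledge, new. At $T=t/2$ they raise the exponent from order $|U|/t$ to order $U^2/t^2$.

Sum rules show that the depleted window is a dip between two bands. As $|U|/t\to\infty$, the weights below and above it tend to $\bar n/2$ and $1-\bar n/2$, uniformly in $k$ and $T$. The window contains the chemical potential whenever $T$ is below a filling-dependent fraction of $|U|$. At half filling $v=0$, so the pseudogap at the chemical potential persists to infinite temperature.

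The sum rules also show that the Green's function at imaginary time $\beta/2$ is at least $1/[2\cosh(\beta(a+zt+|v|)/2)]$. In the two middle regimes, the usual Monte Carlo proxy therefore overestimates the weight at the chemical potential by an exponentially large factor.

We next allow a trap. Let $A_\psi[I]$ be the spectral weight of a normalized orbital $\psi$ in the frequency set $I$, and let $P_x=c_{x\downarrow}c_{x\uparrow}$.

**Theorem 2.** *Take any finite graph of degree at most $z$, with real hoppings $|t_{xy}|\le t$ and with $|v_x-v_y|\le a$ on every bond. There are constants $c,C,C_0>0$, depending only on $z$, with the following property. Suppose that $a\ge C_0t$, $J_0\le J\le t$ and $T\ge C_0J$.*

*(a) Pair correlations obey $|\langle P_x^\dagger P_y\rangle|\le24\,e^{-\operatorname{dist}(x,y)}$.*

*(b) Suppose that $|v_y-v_0|\le J$ at all sites within distance $a/J$ of the support of $\psi$, for some real number $v_0$. Then, for $C_0t\le\delta\le a$,*

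$$
A_\psi\big[\,|\omega-v_0|\le a-\delta\,\big]\le C\exp\Big(\frac{(|v_0|-a)_+}{2T}-\frac{c\delta}{\epsilon}\Big),\qquad
\epsilon=\max\Big\{J,\frac{t}{1+\beta a}\Big\}. \tag{3}
$$

Part (a), the attractive counterpart of Ref. [6], shows that the gas is normal throughout this range. Part (b) uses no local density approximation. Where the potential has slope at most $f$ per site, one can take $J$ of order $\max\{J_0,\sqrt{af}\}$, provided this satisfies the hypotheses.

At the lowest temperatures we use a separate estimate.

**Theorem 3.** *On the same graphs, suppose that $|v_x|\le\bar v$ everywhere and that $\Delta=a-2\bar v-16zt>0$. For every $T>0$, every $\psi$ and every $E\ge0$,*

$$
A_\psi\big[\,|\omega|\le E\,\big]\le16\,e^{-(\Delta-E)/(2T)}. \tag{4}
$$

This is close in content to Ref. [5], whose constants are better. We include a short independent proof.

The proof of Theorem 2 counts the energy that the gas can supply. A cluster of $\ell$ sites containing $q$ unpaired atoms can shift a transition by an amount of order $\ell J+qt$. Weight at distance $\delta$ from the atomic lines thus needs either $\ell\gtrsim\delta/J$ sites or $q\gtrsim\delta/t$ unpaired atoms. The second possibility carries a Boltzmann factor. To control the first, we construct a cluster expansion that converges for real times of order $1/\epsilon$, which can be much longer than both $1/t$ and $\beta$. Complete proofs are in the Supplementary Material.

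The results have two limitations. Our constants are far from optimal, so the theorems do not reach the couplings $|U|/t\le8$ of Ref. [1]. We also prove only upper bounds. The energy counting suggests that the exponents in the two middle regimes are sharp up to logarithms, but we have not shown this.

In conclusion, the strongly attractive Hubbard model has a pseudogap throughout its normal state, and below $T\sim|U|$ the remaining weight is much smaller than thermal activation predicts. A particle-hole transformation of one spin species gives the same bounds for the Mott gap of the half-filled repulsive model on the square lattice. Extending them to intermediate coupling remains open.

---

# Supplementary Material

## Spectral measures

Write $c_x=c_{x\uparrow}$ and $c_\psi^\dagger=\sum_x\psi_xc_x^\dagger$. In an eigenbasis of $H$ with definite particle numbers,

$$
A_\psi(\omega)=\frac1Z\sum_{i,j}\big(e^{-\beta E_i}+e^{-\beta E_j}\big)\,|\langle j|c^\dagger_\psi|i\rangle|^2\,\delta(\omega-E_j+E_i).
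$$

This is a probability measure. For $0<u<\beta$ and real $s$, define

$$
G^u_{xy}(s)=\frac1Z\operatorname{Tr}\big[e^{-(\beta-u-is)H}c_x\,e^{-(u+is)H}c_y^\dagger\big]=\int e^{-is\omega}\rho^u_{xy}(d\omega). \tag{S1}
$$

The measure $\rho^u_\psi=\sum_{x,y}\bar\psi_x\rho^u_{xy}\psi_y$ equals $e^{-u\omega}A_\psi/(1+e^{-\beta\omega})$ and is positive. Treating the two signs of $\omega$ separately gives

$$
A_\psi\le2e^{r|\omega|}\big(\rho^r_\psi+\rho_\psi^{\beta-r}\big),\qquad 0<r\le\beta/2. \tag{S2}
$$

We also use the Schur test: the norm of a Hermitian matrix is at most its largest absolute row sum. Until the last section, constants $C$ depend only on $z$, and we may assume $z\ge2$.

## Dressed Hamiltonian of a cluster

Let $X$ be a set of sites and $B$ a set of at most $\ell$ bonds within it. Define

$$
Q=\sum_{x\in X}q_x,\qquad \mathcal V=\sum_{x\in X}v_x(n_x-1),\qquad Z_0(X)=\prod_{x\in X}2\cosh\beta v_x .
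$$

Let $H_B=aQ+\mathcal V+K$, where $K=\sum_{b\in B}K_b$ is the hopping term. In this section the amplitudes $t_b$ may be complex, with $|t_b|\le\bar t\le a/(32z)$. The same amplitude multiplies both directions of hopping, so $H_B$ is analytic in $t_b$ and need not be Hermitian. We write $\operatorname{Re}Y=(Y+Y^\dagger)/2$.

The first lemma is one step of the standard strong-coupling transformation [11], with error bounds.

**Lemma 1.** *There is a number-conserving operator $S$, anti-Hermitian for real $t_b$, such that*

$$
e^SH_Be^{-S}=aQ+\mathcal V+K^0+R,\qquad \|S\|\le\frac{8\ell\bar t}{a},\qquad \|R\|\le\frac{320z\ell\bar t^{\,2}}{a}.
$$

*The operator $K^0$ commutes with $Q$, and $\operatorname{Re}(\zeta K^0)\ge-2z|\zeta|\bar t\,Q$ for every complex $\zeta$.*

*Proof.* Resolve each hop $c^\dagger_{x\sigma}c_{y\sigma}$ according to the opposite-spin occupations of its two sites. The part of $K_b$ that preserves $Q$ is $K_b^0=\Pi_bK_b\Pi_b$, where $\Pi_b$ projects onto $q_x+q_y=1$. The claim about $K^0=\sum_bK_b^0$ follows from $\|K_b\|\le2\bar t$ and $\sum_b\Pi_b\le zQ$.

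The remainder $K_b^1=K_b-K_b^0$ has norm at most $4\bar t$. It is a sum of eight terms $Y$, each of norm at most $\bar t$, with $[aQ+\mathcal V,Y]=e_YY$. The energies $e_Y=\pm2a\pm(v_x-v_y)$ satisfy $|e_Y|\ge a$. Set $S_b=\sum_YY/e_Y$ and $S=\sum_bS_b$. Then $[S,aQ+\mathcal V]=-K^1$, where $K^1=\sum_bK_b^1$, and hence

$$
R=\sum_{j\ge1}\operatorname{ad}_S^j\Big(\frac{K}{j!}-\frac{K^1}{(j+1)!}\Big).
$$

Start from an operator on one bond. Before the $i$th commutator each term is supported on at most $i+1$ sites, so at most $(i+1)z$ operators $S_b$ contribute. Thus $j$ commutators increase the norm by at most $(j+1)!\,\xi^j$, where $\xi=16z\bar t/a\le1/2$. This gives $\|R\|\le\ell\bar t\sum_{j\ge1}(2j+6)\xi^j\le20\ell\bar t\xi$. ∎

**Lemma 2.** *Let $\zeta=u+is$ with $0<u\le\beta$, and suppose that*

$$
640z|\zeta|\bar t^{\,2}\le a,\qquad 2z\bar t|\zeta|\le1+ua. \tag{S3}
$$

*Then the Schatten norm of index $\beta/u$ obeys*

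$$
\|e^{-\zeta H_B}\|_{\beta/u}\le e^{|X|+\ell}\big(2^{|X|}Z_0(X)\big)^{u/\beta}.
$$

*Proof.* Put $H'=e^SH_Be^{-S}$. By Lemma 1, the second condition in (S3), and $Q\le|X|$,

$$
\operatorname{Re}(\zeta H')\ge u\mathcal V-|X|-|\zeta|\|R\|.
$$

Every matrix $Y$ satisfies $\|e^Y\|_p\le\|e^{\operatorname{Re}Y}\|_p$ in every Schatten norm [12]. Therefore

$$
\|e^{-\zeta H_B}\|_{\beta/u}\le e^{2\|S\|+|\zeta|\|R\|+|X|}\,\big(\operatorname{Tr}e^{-\beta\mathcal V}\big)^{u/\beta}.
$$

The first condition in (S3) gives $2\|S\|+|\zeta|\|R\|\le\ell$. Finally, $\operatorname{Tr}e^{-\beta\mathcal V}=\prod_x(2\cosh\beta v_x+2)\le2^{|X|}Z_0(X)$. ∎

## Cluster expansion at complex times

Assume the hypotheses of Theorem 2, and fix

$$
\lambda=1+4e^5z^2,\qquad c_1=\frac1{1280z\lambda^2},\qquad c_2=\frac{c_1}{4e\ln(8e^2z^2)},\qquad C_0=\frac4{c_2},
$$

$$
s_*=\frac{c_1}{\epsilon},\qquad r=\min\Big\{\frac\beta2,\ \frac{4z\lambda ts_*}{a}\Big\}.
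$$

With $\bar t=\lambda t$, the conditions (S3) hold for all $r\le u\le\beta$ and $|s|\le s_*$. The first follows from $\beta J\le1/C_0\le c_1$ and $s_*J\le c_1$. For the second, we have $2z\bar tu\le ua/2$ and $2z\bar ts_*\le1+ra/2$. The last inequality is immediate if $r<\beta/2$. If $r=\beta/2$, it follows from $ts_*\le c_1(1+\beta a)$.

A *cluster* $\gamma$ is a connected set of $|\gamma|$ bonds containing the site $x$, and $X$ denotes its set of sites. The empty cluster has $X=\{x\}$. For $B\subset\gamma$, let $N_B(s)$ be the trace in (S1), without the factor $1/Z$, computed on $X$ with the Hamiltonian $H_B$. Define

$$
\phi_\gamma(s)=\sum_{B\subset\gamma}(-1)^{|\gamma\setminus B|}N_B(s).
$$

**Lemma 3.** *For $r\le u\le\beta-r$,*

$$
G^u_{xy}(s)=\sum_{\gamma:\ x,y\in X}p_\gamma\,\phi_\gamma(s),\qquad 0<p_\gamma\le\frac1{Z_0(X)}, \tag{S4}
$$

*where $p_\gamma$ does not depend on $s$. For $|s|\le s_*$ and every $\ell\ge0$,*

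$$
\sum_y\ \sum_{|\gamma|=\ell}p_\gamma|\phi_\gamma(s)|\le2e^2e^{-\ell}. \tag{S5}
$$

*Proof.* Apply inclusion-exclusion over the bonds of the whole graph $\Lambda$ to the trace in (S1). For each bond set, let $\gamma$ be its component containing $x$. The term vanishes unless $y\in X$, because the particle number in $X$ is conserved. Otherwise it factorizes between $X$ and its complement.

Summing over the bonds outside $X$ reconstructs the partition function $Z_{\Lambda\setminus X}$. This gives (S4) with $p_\gamma=Z_{\Lambda\setminus X}/Z$. The hopping terms touching $X$ have zero expectation in the product of the Gibbs state of $\Lambda\setminus X$ and the atomic Gibbs state of $X$. The Peierls-Bogoliubov inequality therefore gives $Z\ge Z_{\Lambda\setminus X}Z_0(X)$.

Now replace $t_b$ by $w_bt_b$ on each bond of $\gamma$. The trace on $X$ is an entire function of the variables $w_b$. For $|w_b|\le\lambda$, Hölder's inequality, Lemma 2 and $|X|\le\ell+1$ bound it by $2e^2(2e^4)^\ell Z_0(X)$.

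The alternating sum $\phi_\gamma$ is the sum of those Taylor coefficients in which every $w_b$ has a positive exponent. Cauchy's estimate gives

$$
|\phi_\gamma|\le2e^2\Big(\frac{2e^4}{\lambda-1}\Big)^\ell Z_0(X).
$$

Each cluster is traced out by a closed walk of length $2\ell$ from $x$. There are thus at most $z^{2\ell}(\ell+1)\le(2z^2)^\ell$ pairs $(\gamma,y)$. The choice of $\lambda$ yields (S5). ∎

*Proof of Theorem 2(a).* Repeat the proof at $u=\beta/2$ and $s=0$, with $c_x$ replaced by the identity and $c_y^\dagger$ by $P_x^\dagger P_y$. Again only clusters containing both sites contribute. Summing $2e^2e^{-\ell}$ over $\ell\ge\operatorname{dist}(x,y)$ gives the result. ∎

## Spectra of small clusters

Fix $C_0t\le\delta\le a$ and a site $x$ in the support of $\psi$. Set $\ell_0=\lfloor c_2\delta/\epsilon\rfloor$. With the physical, real hoppings, write $N_B(s)=\int e^{-is\omega}\nu(d\omega)$, where

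$$
\nu=\sum_{i,j}e^{-(\beta-u)E_i-uE_j}\langle i|c_x|j\rangle\langle j|c_y^\dagger|i\rangle\,\delta(\omega-E_j+E_i)
$$

and the eigenstates are those of $H_B$.

**Lemma 4.** *Let $B\subset\gamma$ with $|\gamma|=\ell\le\ell_0$, and put $M_\ell=2(2e^2)^{\ell+1}Z_0(X)$. Then*

$$
|\nu|(\mathbb R)\le M_\ell,\qquad |\nu|\big(|\omega-v_0|<a-\delta/2\big)\le M_\ell\,e^{-\delta/(128z\epsilon)}.
$$

*Proof.* Since $\ell_0\le a/J$, every site of $X$ has $|v_y-v_0|\le J$. Let $\hat N$ be the particle number in $X$, and let $\tilde E_i$ be the eigenvalues of $\tilde H=H_B-v_0(\hat N-|X|)$.

By Lemma 1, $\tilde H$ is unitarily equivalent, at fixed $\hat N$, to $aQ+K^0$ plus an operator of norm at most

$$
\eta=321z(\ell+1)J.
$$

Our constants give $\eta\le\delta/8$ and $\beta\eta\le\ell+1$. The operators $Q$ and $\hat N$ have the same parity. By Weyl's inequality, each eigenvalue therefore satisfies

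$$
|\tilde E-qa|\le2ztq+\eta \tag{S6}
$$

for some integer $0\le q\le|X|$ with the parity of its particle number. In particular $\tilde E\ge-\eta$.

A transition adds one particle, so its two labels $q$ differ, and its frequency obeys $\omega-v_0=\tilde E_j-\tilde E_i$. Set $q_0=\delta/(16zt)\ge5$. If both labels are at most $q_0$, then

$$
|\omega-v_0|\ge a-4ztq_0-2\eta\ge a-\delta/2.
$$

Call a transition *inner* if $|\omega-v_0|<a-\delta/2$. An inner transition has a label greater than $q_0$, so it requires $|X|>q_0$. By (S6), one of its energies is at least $q_0a/2-\eta$. Its two energies differ by less than $a$, so both are at least $q_0a/4$.

Consider all transitions whose two energies $\tilde E$ are at least $L$, and let $N_i$ denote the particle number of state $i$. The weighted arithmetic-geometric mean inequality gives

$$
e^{-(\beta-u)E_i-uE_j}\le e^{-\beta L}\big(e^{-\beta v_0(N_i-|X|)}+e^{-\beta v_0(N_j-|X|)}\big).
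$$

By Cauchy-Schwarz, the absolute product of the two matrix elements sums to at most one over either index. These transitions therefore have total variation at most

$$
2e^{-\beta L}(2\cosh\beta v_0+2)^{|X|}\le2e^{-\beta L}(2e)^{|X|}Z_0(X).
$$

Taking $L=-\eta$ proves the first claim.

For the second claim take $L=q_0a/4$. If $\beta a\ge1$, then $\beta L=\beta a\delta/(64zt)\ge\delta/(128z\epsilon)$. If $\beta a<1$, then $\epsilon\ge t/2$ and $|X|\le2c_2\delta/t+1\le q_0$, so there are no inner transitions. ∎

## Frequency filtering

*Proof of Theorem 2(b).* Choose a center $\omega_c$ with $|\omega_c-v_0|\le a-\delta$, and define

$$
F(\omega)=\Big[\frac{\sin\kappa(\omega-\omega_c)}{\kappa(\omega-\omega_c)}\Big]^{2m},\qquad \kappa=\frac{2e}\delta,\qquad m=\Big\lfloor\frac{c_1\delta}{4e\epsilon}\Big\rfloor .
$$

Since $\epsilon\le t$, we have $\delta/\epsilon\ge C_0$ and $m\ge1$. The filter has three properties.

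1. It is the Fourier transform of a function of unit $L^1$ norm supported in $|s|\le2m\kappa\le s_*$.
2. It lies between $0$ and $1$, and $F\le e^{-2m}$ when $|\omega-\omega_c|\ge\delta/2$.
3. It is at least $2/3$ when $|\omega-\omega_c|\le\delta/(2e\sqrt m)$.

Take $u=r$ or $u=\beta-r$, and insert (S4) into $\int F\,d\rho^u_{xy}$. By property 1 and (S5), clusters with $\ell>\ell_0$ contribute at most $24e^{-c_2\delta/\epsilon}$ to the absolute sum over $y$.

For $\ell\le\ell_0$, apply Lemma 4 to each of the $2^\ell$ terms of $\phi_\gamma$. Every transition that is not inner lies at least $\delta/2$ from $\omega_c$. By property 2, the small clusters contribute at most

$$
\sum_{\ell\le\ell_0}(4z^2)^\ell\,2(2e^2)^{\ell+1}\big(e^{-2m}+e^{-\delta/(128z\epsilon)}\big)
\le C(8e^2z^2)^{\ell_0}e^{-c_1\delta/(2e\epsilon)}\le Ce^{-c_2\delta/\epsilon}.
$$

The Schur test on the support of $\psi$ now gives

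$$
\int F\,d\rho^u_\psi\le Ce^{-c_2\delta/\epsilon}. \tag{S7}
$$

Let $I_\delta=\{\omega:\delta\le a-|\omega-v_0|\le2\delta\}$. By property 3, at most $C\sqrt m$ choices of $\omega_c$ suffice to cover this set with intervals on which $F\ge2/3$. On $I_\delta$ we also have

$$
r|\omega|\le2ra+\tfrac\beta2(|v_0|-a)_+,\qquad 2ra\le\frac t\epsilon\le\frac{c_2\delta}{4\epsilon}.
$$

Positivity of $\rho^u_\psi$, together with (S2) and (S7), gives

$$
A_\psi[I_\delta]\le C\exp\Big(\frac{(|v_0|-a)_+}{2T}-\frac{c_2\delta}{2\epsilon}\Big).
$$

The window in (3) is the union of the sets $I_{2^j\delta}$ with $j\ge0$ and $2^j\delta\le a$. Summing over $j$ proves (3). ∎

## Low temperatures

We use the representation of a site as one spinless fermion and one two-level system [13]. Define $d_x=(c_x+c_x^\dagger)q_x$. The operator $c_x+c_x^\dagger$ squares to one and exchanges $q_x$ with $1-q_x$. Hence $d_x$ is a canonical fermion with $d_x^\dagger d_x=q_x$.

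The on-site operators that commute with $d_x$ and $d_x^\dagger$ form a two-level algebra. They commute with $q_x$, so they have even fermion parity. We call elements of the algebra they generate over all sites *spin operators*. Spin operators commute with every $d_y$ and $d_y^\dagger$.

An odd on-site operator of norm at most one has the form $d_xO+d_x^\dagger O'$, where $O$ and $O'$ are spin operators of norm at most one. Also $n_x-1=(1-q_x)\sigma_x$ for a spin operator $\sigma_x$ of norm one. With $d^-=d$ and $d^+=d^\dagger$, it follows that

$$
[H,d_x^\pm]=\pm(a-v_x\sigma_x)\,d_x^\pm+\sum_{x'\sim x}\big(W^\pm_{xx'}d^-_{x'}+\tilde W^\pm_{xx'}d^+_{x'}\big). \tag{S8}
$$

The coefficients $W,\tilde W$ are spin operators of norm at most $4t$, because each bond carries four hopping terms.

*Proof of Theorem 3.* Fix a site $y$. For spin operators $O_1,\dots,O_p$ of norm at most one, placed at times $\tau_i\in[0,\beta]$, define

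$$
g_x^\pm(\tau)=\frac1Z\operatorname{Tr}\Big[e^{-\beta H}\,\mathcal T\big\{d_x^\pm(\tau)O_1(\tau_1)\cdots O_p(\tau_p)\big\}\,c_y^\dagger\Big].
$$

Here $O(\tau)=e^{\tau H}Oe^{-\tau H}$, and $\mathcal T$ places later times on the left. Let $D_x^\pm(\tau)$ be the supremum of $|g_x^\pm(\tau)|$ over all such insertions, with $p$ arbitrary. Hölder's inequality gives $D_x^\pm\le1$.

Because $d_x^\pm$ commutes with spin operators, $g_x^\pm$ is continuous at each $\tau_i$. Between these times, (S8) gives

$$
\partial_\tau g_x^\pm=\pm ag_x^\pm+f_x^\pm,\qquad |f_x^\pm|\le\bar vD_x^\pm+4t\sum_{x'\sim x}(D^+_{x'}+D^-_{x'}).
$$

By cyclicity of the trace, $g_x^\pm(0)+g_x^\pm(\beta)$ contains the anticommutator $\{d_x^\pm,c_y^\dagger\}$. Its modulus is therefore at most $\delta_{xy}$. Solving the differential equation with this boundary condition gives

$$
|g_x^-(\tau)|\le\delta_{xy}e^{-a\tau}+\int_0^\beta e^{-as}|f_x^-(\tau-s)|\,ds,
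$$

$$
|g_x^+(\tau)|\le\delta_{xy}e^{-a(\beta-\tau)}+\int_0^\beta e^{-as}|f_x^+(\tau+s)|\,ds,
$$

with times taken modulo $\beta$.

Let $w(\tau)=e^{-\Delta\tau}+e^{-\Delta(\beta-\tau)}$. Its periodic extension obeys $w(\tau\pm s)\le e^{\Delta s}w(\tau)$. The quantity

$$
M=\sum_\pm\sup_\tau\frac{\sum_xD_x^\pm(\tau)}{w(\tau)}
$$

is finite on a finite graph. The two inequalities imply

$$
M\le2+\frac{\bar v+8zt}{a-\Delta}M=2+\frac M2,
$$

so $M\le4$. Writing $c_x=d_xO+d_x^\dagger O'$, we obtain $\sum_x|G^{\beta/2}_{xy}(0)|\le8e^{-\beta\Delta/2}$. The Schur test then gives

$$
\int\frac{A_\psi(\omega)\,d\omega}{2\cosh(\beta\omega/2)}\le8e^{-\beta\Delta/2}.
$$

Restricting the integral to $|\omega|\le E$ proves (4). ∎

## Uniform gas and sum rules

We first bound $v$ in terms of the filling. The pressure $p(v)=T\ln Z/|\Lambda|$ is convex, with $p'(v)=1-\bar n$. The empty and filled states give $p(v)\ge|v|$. Lemma 1, applied to the whole lattice, gives $p(0)\le T\ln4+CJ_0$. The convexity inequality $vp'(v)\ge p(v)-p(0)$ then yields

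$$
|v|\le\frac{T\ln4+CJ_0}{\min\{\bar n,2-\bar n\}}. \tag{S9}
$$

This also shows when the depleted window contains $\omega=0$. At half filling, particle-hole symmetry on a bipartite lattice gives $v=0$.

*Proof of Theorem 1.* Let $\psi$ be a plane wave.

If $T\ge C_0J_0$, apply Theorem 2(b) with $J=J_0$ and $v_0=v$. In this range $\epsilon=\epsilon_T$, and (S9) bounds $|v|/T$ by a constant depending only on $\bar n$.

If $T<C_0J_0$, then (S9) gives $|v|\le t$ once $a/t$ exceeds a constant depending on $\bar n$. Apply Theorem 3 with $\bar v=t$ and $E=a-\delta+t$. For $\delta\ge(32z+6)t$ the weight is at most $16e^{-\delta/(4T)}$. Since $\epsilon_T\ge T/C_0$ in this range, (2) follows. ∎

For the sum rules, let $\varepsilon_k$ be the free dispersion, with $|\varepsilon_k|\le zt$. Then

$$
[H,c_k^\dagger]=(\varepsilon_k+v)c_k^\dagger+a\,\tilde c_k^\dagger,\qquad \tilde c_x^\dagger=(1-2n_{x\downarrow})c_x^\dagger .
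$$

The operators $\tilde c_x$ are also canonical fermions. Taking anticommutators shows that the variable $\Omega=(\omega-v)/a$, distributed according to $A(k,\omega)$, satisfies

$$
\langle\Omega\rangle=1-\bar n+\varepsilon_k/a,\qquad \langle\Omega^2\rangle\le(1+zt/a)^2.
$$

Theorem 1 with $\delta=\sqrt{at}$ gives $\langle|\Omega|\rangle\ge1-o(1)$ as $a/t\to\infty$, uniformly in $k$, $T$ and the volume. Hence $\langle(|\Omega|-1)^2\rangle\to0$. The first moment then fixes the limiting weights to be $\bar n/2$ at $\Omega=-1$ and $1-\bar n/2$ at $\Omega=1$.

Finally, $1/\cosh\sqrt x$ is convex and decreasing for $x\ge0$. Jensen's inequality and the second moment give

$$
\int\frac{A(k,\omega)\,d\omega}{2\cosh(\beta\omega/2)}\ge\frac1{2\cosh\big(\beta(a+zt+|v|)/2\big)},
$$

which is the lower bound on the imaginary-time proxy quoted in the main text.
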